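\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}
\newcommand\abs[1]{\lvert #1\rvert}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CLM}{Claim}
\newcommand{\LPD}{\textsc{$3$-Leaf Power Deletion}}
\newcommand{\FVS}{\textsc{Feedback Vertex Set}}
\newcommand{\VC}{\textsc{Vertex Cover}}
\newcommand{\sm}{\setminus}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}

\begin{document}
\title{A quadratic kernel for $3$-leaf power deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is a \emph{$3$-leaf power} if its vertices are the leaves of a tree and its edges are the pairs of leaves at distance at most $3$.
We study the problem of turning a graph into a $3$-leaf power by at most $k$ vertex deletions.
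Ahn, Eiben, Kwon, and Oum gave a kernel with $O(k^{14})$ vertices, and Tsur lowered the bound to $O(k^6)$.
We give a kernel with $O(k^2)$ vertices that can be encoded in $O(k^2\log k)$ bits, and a kernel with $O(k^2\log^2k)$ vertices and edges.
The exponent of the size is optimal: no kernel has $O(k^{2-\varepsilon})$ bits unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$.
If the parameter is not allowed to increase, then we obtain $O(k^3)$ vertices.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph $G$ is an \emph{$\ell$-leaf power} if there is a tree with leaf set $V(G)$ in which two distinct leaves are within distance $\ell$ exactly when they are adjacent in $G$.
These graphs were defined by Nishimura, Ragde, and Thilikos~\cite{NRT} in connection with phylogenetic trees.
For $\ell=3$, they are the graphs obtained from forests by replacing nodes with cliques~\cite{BL}.
This paper concerns the following problem.

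\medskip
\noindent
\fbox{\parbox{0.97\textwidth}{
\LPD
\begin{description}
\item[Input:] A graph $G$ and an integer $k\geq0$
\item[Parameter:] $k$
\item[Question:] Can $G$ be turned into a $3$-leaf power by deleting at most $k$ vertices?
\end{description}}}
\medskip

The problem is NP-hard by the theorem of Lewis and Yannakakis~\cite{LY}, and Dom, Guo, H\"uffner, and Niedermeier~\cite{DGHN} proved that it is fixed-parameter tractable.
The first polynomial kernel, with $O(k^{14})$ vertices, is due to Ahn, Eiben, Kwon, and Oum~\cite{AEKO}, who asked for a substantially smaller kernel or a lower bound.
Tsur~\cite{Tsur} obtained $O(k^6)$ vertices; see also~\cite{TsurP}.
To our knowledge, this is the best previous bound.

A triangle-free graph is a $3$-leaf power exactly when it is a forest.
Hence subdividing every edge reduces \FVS\ to \LPD\ with the same parameter.
The kernels of Thomass\'e~\cite{Thomasse} and Iwata~\cite{Iwata} for \FVS\ have $O(k^2)$ vertices and take $O(k^2\log k)$ bits.
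Our main theorem attains both bounds for the more general problem; see Table~\ref{tab}.

\begin{table}[t]
\centering
\begin{tabular}{l|c|l}
Reference & Number of vertices & Remark\\ \hline
Ahn, Eiben, Kwon, and Oum~\cite{AEKO} & $O(k^{14})$ & \\
Tsur~\cite{Tsur} & $O(k^6)$ & \\ \hline
Theorem~\ref{thm:main} & $O(k^2)$ & $O(k^2\log k)$ bits\\
Theorem~\ref{thm:size} & $O(k^2\log^2k)$ & $O(k^2\log^2k)$ edges\\
Theorem~\ref{thm:cubic} & $O(k^3)$ & the parameter does not increase
\end{tabular}
\caption{Kernels for \LPD.}\label{tab}
\end{table}

\begin{THM}\label{thm:main}
\LPD\ has a kernel with $O(k^2)$ vertices whose output can be encoded in $O(k^2\log k)$ bits.
\end{THM}

This encoding uses the structure of the output graph.
The next theorem shows that the optimal exponent of the kernel size is $2$, even if graphs must be given by lists of edges.
Its lower bound is a short consequence of a theorem of Dell and van Melkebeek~\cite{DvM}.

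\begin{THM}\label{thm:size}
\LPD\ has a kernel with $O(k^2\log^2k)$ vertices and edges.
Unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$, it has no kernel with $O(k^{2-\varepsilon})$ bits for any $\varepsilon>0$.
\end{THM}

In these two kernels, the new parameter can be of the same order as the number of vertices.
The usual definition of a kernel allows this, but we also improve the previous bounds under the stricter convention.

\begin{THM}\label{thm:cubic}
\LPD\ has a kernel that maps $(G,k)$ to an instance $(G',k')$ with $k'\leq k$ and $\abs{V(G')}=O(k^3)$.
\end{THM}

All three kernels are deterministic, and they share the following approach.
We start from an approximate solution $S$ of size $O(k)$, so that $G\sm S$ is a forest of cliques, called bags.
In~\cite{AEKO}, the set $S$ is enlarged to size $O(k^2)$ and its small subsets are then examined.
We keep $S$ small and spend $O(k)$ on each vertex $v\in S$ separately.
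An expansion argument in the manner of Thomass\'e~\cite{Thomasse}, applied to all potential twins of $v$ at once, ensures that $v$ has neighbors in only $O(k)$ bags.
This leads to $O(k^2)$ bags in total.

The main difficulty is that $v$ may be adjacent to an arbitrary part of each of these bags.
We mark $O(k)$ vertices so that, whenever $v$ distinguishes two unmarked vertices of a bag, every optimal solution avoiding $v$ also avoids the whole unmarked part of that bag.
This resembles the persistence property used by Iwata~\cite{Iwata} for \FVS.
It lets us describe all relevant information about $v$ by $O(k)$ numbers, at the price of weights and side conditions.
We express those by a Boolean circuit and translate the circuit back into a graph.
Passing through a Boolean encoding while letting the parameter grow is also the framework of the recent kernels of Sheng and Xiao~\cite{SX} for \textsc{$d$-Hitting Set}.

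Section~\ref{sec:prelim} collects definitions and basic facts, and Section~\ref{sec:overview} states the reduction rules.
Section~\ref{sec:marks} constructs the marked sets.
We prove that the rules are safe in Section~\ref{sec:safe} and deduce the three theorems in Section~\ref{sec:kernels}.
Section~\ref{sec:conclu} lists the questions that remain.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple.
For $X\subseteq V(G)$, we write $G[X]$ for the subgraph induced by $X$ and $G\sm X$ for $G[V(G)\sm X]$.
The set $N_G(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N_G[X]:=N_G(X)\cup X$.
Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anti-complete} if none is.
A graph is \emph{incomplete} if it has two non-adjacent vertices.

Vertices $x$ and $y$ are \emph{twins} if $N_G[x]=N_G[y]$, and a \emph{twin-set} is a set of pairwise twins.
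A vertex $v\notin X$ \emph{divides} $X$ if both $X\cap N_G(v)$ and $X\sm N_G(v)$ are non-empty.
We call these two sets the \emph{sides} of $X$ with respect to $v$.

\subsection{Kernels and circuits}

A \emph{kernel} is a polynomial-time algorithm that maps an instance $(G,k)$ to an instance of the same problem with the same answer, whose size and parameter are bounded by a function of $k$.
A reduction rule is \emph{safe} if it preserves the answer.

\begin{THM}[Dell and van Melkebeek~\cite{DvM}]\label{thm:DvM}
Let $\varepsilon>0$.
Unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$, no polynomial-time algorithm maps the $n$-vertex instances of \VC\ to equivalent instances of any fixed language having $O(n^{2-\varepsilon})$ bits.
\end{THM}

Our circuits are Boolean and have fan-in at most two.
The \emph{size} of a circuit is its number of inputs and gates.
Two $b$-bit integers can be added, subtracted, or compared in size $O(b)$, and multiplied in size $O(b^2)$.
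A balanced tree of adders computes the sum of $m$ bits in size $O(m)$.

\subsection{Characterizations of $3$-leaf powers}

An \emph{obstruction} is an induced cycle of length at least $4$ or an induced bull, dart, or gem.
The \emph{bull} is a triangle with pendant edges at two distinct vertices.
Of the dart and the gem, we only need that each has five vertices.

\begin{THM}[Dom, Guo, H\"uffner, and Niedermeier~\cite{DGHN}]
A graph is a $3$-leaf power if and only if it has no obstruction.
\end{THM}

A \emph{tree-clique decomposition} of $G$, or just a \emph{decomposition}, is a forest $F$ whose nodes, called \emph{bags}, are non-empty cliques partitioning $V(G)$, such that two bags are complete to each other if they are adjacent in $F$ and anti-complete otherwise.

\begin{THM}[Brandst\"adt and Le~\cite{BL}]
The $3$-leaf powers are exactly the graphs that have a decomposition, and a decomposition can be found in polynomial time if one exists.
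\end{THM}

A decomposition restricts to every induced subgraph.
Adding a twin of a vertex to a $3$-leaf power gives a $3$-leaf power, since the twin can be put in the same bag.
A \emph{bag of $G$} is a bag of some decomposition of $G$; in particular, a graph that has a bag is a $3$-leaf power.

\begin{LEM}\label{lem:trace}
Let $F$ be a decomposition of $G$ and let $H$ be a connected incomplete induced subgraph of~$G$.
\begin{enumerate}[label=\rm(\alph*)]
\item The non-empty sets $B\cap V(H)$, for bags $B$ of $F$, are exactly the maximal twin-sets of $H$.
In particular, these are the only bags of $H$, and twins in $H$ are twins in $G$.
\item Let $z\notin V(H)$ lie in a bag $B$ of $F$.
If $B$ meets $V(H)$, then $N_G(z)\cap V(H)=N_H[B\cap V(H)]$.
Otherwise, $N_G(z)\cap V(H)$ is empty or is a bag of $H$.
\end{enumerate}
\end{LEM}
\begin{proof}
The bags meeting $V(H)$ induce a subtree of $F$ with at least three nodes.
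Distinct nodes of such a tree have distinct closed neighborhoods.
This gives (a), where the assertion about the bags of $H$ follows by taking $G=H$.
A node of $F$ outside the subtree has at most one neighbor in it, which gives (b).
\end{proof}

Applying (a) to each incomplete component shows that the maximal twin-sets of a $3$-leaf power form a decomposition.

\begin{LEM}\label{lem:glue}
Let $B$ and $W$ be disjoint subsets of $V(G)$ such that $N_G(W)\subseteq B$ and $B$ is a bag of $G[B\cup W]$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $B$ is a bag of $G\sm W$, then $G$ is a $3$-leaf power.
\item If $G$ is a $3$-leaf power and the component $H$ of $G[B\cup W]$ containing $B$ is incomplete, then $B$ is a bag of $G\sm W$.
\end{enumerate}
\end{LEM}
\begin{proof}
For (a), identify the node $B$ in the two decompositions.
For (b), Lemma~\ref{lem:trace}(a) gives a bag $B'$ of $G$ with $B'\cap V(H)=B$.
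Some $y\in W$ has a neighbor in $B$.
Then $B'\subseteq N_G[y]\subseteq V(H)$, so $B'=B$.
\end{proof}

\subsection{Approximate modulators}

A set $X\subseteq V(G)$ is a \emph{modulator} of $G$ if $G\sm X$ is a $3$-leaf power.

\begin{LEM}[Ahn, Eiben, Kwon, and Oum~{\cite[Lemma~4.2]{AEKO}}]\label{lem:approx}
Given $G$ and $k>0$, one can in polynomial time find a modulator of size at most $7k$ or conclude that no modulator has size at most $k$.
\end{LEM}

Let $S$ be a modulator with $\abs S\leq7k$.
A \emph{companion} of $v\in S$ is a modulator $Z_v$ with $S\sm\{v\}\subseteq Z_v$, $v\notin Z_v$, and $\abs{Z_v}\leq14k$.
We call $v$ \emph{forced} if it belongs to every modulator of size at most $k$.
In that case $(G,k)$ is equivalent to $(G\sm\{v\},k-1)$.

\begin{LEM}\label{lem:companion}
For $v\in S$, one can in polynomial time find a companion of $v$ or conclude that $v$ is forced.
\end{LEM}
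\begin{proof}
Add $7k$ twins of $v$ and apply Lemma~\ref{lem:approx}.
A modulator of $G$ avoiding $v$ is a modulator of the new graph, so a negative answer means that $v$ is forced.
Otherwise, the modulator $Z$ that we obtain misses one of the $7k+1$ copies of $v$.
Then $(S\cup(Z\cap V(G)))\sm\{v\}$ is a companion.
\end{proof}

\section{Overview}\label{sec:overview}

This section describes the algorithm on which all three kernels are based.
Let $k>0$, let $S$ be a modulator of size at most $7k$, and let $F$ be a decomposition of $G\sm S$.
The following proposition is proved in Section~\ref{sec:marks}.

\begin{PROP}\label{prop:marks}
Given $v\in S$ and a companion of $v$, one can in polynomial time find sets $K_v\subseteq M_v\subseteq V(G)\sm\{v\}$ with $\abs{M_v}=O(k)$ and the following properties.
Say that $v$ \emph{freezes} a bag $B$ of $F$ if $v$ divides $B\sm M_v$.
\begin{enumerate}[label=\rm(P\arabic*)]
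\item If $v$ freezes $B$, then each side of $B\sm M_v$ with respect to $v$ is a twin-set in $G\sm K_v$.
\item If $X$ is a minimum modulator of $G$ with $\abs X\leq k+1$ and $v\notin X$, then $K_v\subseteq X$, and $X$ is disjoint from $B\sm M_v$ for every bag $B$ frozen by $v$.
\end{enumerate}
\end{PROP}

For $v\in S$ with a companion $Z_v$, let $R_v$ be the component of $G\sm Z_v$ containing $v$, and let $A_v$ be the maximal twin-set of $R_v$ containing $v$.
The \emph{branches at $v$} are the vertex sets of the components of $R_v\sm A_v$.
The neighbors of $v$ in a branch form a bag of $R_v$.
For a non-empty family $\cD$ of branches at $v$ with union $W$, let
\[
P(\cD):=\{z\in V(G)\sm W: N_G(z)\cap W=N_G(v)\cap W\},\qquad K(\cD):=N_G(W)\sm P(\cD).
\]
Then $A_v\subseteq P(\cD)$ and $K(\cD)\subseteq Z_v$.
A \emph{reservation} for $\cD$ assigns four branches of $\cD$ to each $z\in K(\cD)$, using no branch twice, such that two of them contain neighbors of $z$ and each of the other two, say $D$, satisfies $N_G(z)\cap D\neq N_G(v)\cap D$.

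A vertex of $S$ \emph{touches} a bag of $F$ if it has a neighbor there.
The \emph{core} of $F$ is the subforest consisting of the touched bags and all paths between them.
For a bag $B$ of the core, let $\Pi_B$ be the union of the bags in all subtrees outside the core that are attached to $B$.

\medskip
\noindent\textbf{Reduction Rules.} None of the following rules changes $k$.
\begin{enumerate}[label=(R\arabic*)]
\item Let $\cD$ be a family of at least $k+3$ branches at $v$, with a reservation that does not use some $D_0\in\cD$.
Delete all edges between $P(\cD)$ and $D_0$.

\item Let $B_1,\ldots,B_m$, with $m\geq6$, be a path of untouched bags that have degree $2$ in the core.
Replace $\bigcup_{i=3}^{m-2}(B_i\cup\Pi_{B_i})$ with one bag of size $\min_{3\leq i\leq m-2}\abs{B_i}$, complete to $B_2\cup B_{m-1}$ and anti-complete to all other vertices.

\item Let $B$ be a bag of the core.
For $Y\subseteq\Pi_B$, consider the component of $G[B\cup(\Pi_B\sm Y)]$ containing $B$.
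The \emph{state} of $Y$ is $0$ if this component is $G[B]$, is $1$ if it is a larger complete graph, and is $2$ otherwise.
For $i\in\{0,1\}$, let $c_i$ be the least size of a set of state at most $i$, or $k+1$ if that is smaller.
Replace $\Pi_B$ with untouched bags $J_0,J_1,J_2$ of sizes $c_0-c_1,c_1,c_1$ and the forest edges $BJ_0$, $BJ_1$, $J_1J_2$, omitting empty bags.

\item If a bag $B$ of $F$ has at least $k+2$ vertices outside $\bigcup_{v\in S}M_v$, then delete one of them.
\end{enumerate}

Rules (R2) and (R3) are relatives of the last three rules of~\cite{AEKO} and of the branch rules of Bessy, Paul, and Perez~\cite{BPP} for edge modification.

\medskip
\noindent\textbf{Algorithm} \textsc{Reduce}$(G,k)$.
If $k=0$ or $k\geq\abs{V(G)}$, solve the instance.
Whenever Lemma~\ref{lem:companion} reports a forced vertex $v$ below, restart with $(G\sm\{v\},k-1)$.
\begin{enumerate}
\item Find $S$ by Lemma~\ref{lem:approx}, or answer no.
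Find a companion of each vertex of $S$.
If some $v\in S$ has at least $57k+3$ branches, then apply (R1), as in Lemma~\ref{lem:hall}, and repeat this step.
\item Delete the components of $G$ disjoint from $S$, and compute $F$.
Apply (R2) once to each maximal eligible path, and then (R3) once to each bag of the core, updating $F$.
\item Keeping $S$ and $F$, compute new companions and the sets $M_v$ and $K_v$.
If (R4) applies, then apply it once and repeat this step.
Otherwise, return the instance.
\end{enumerate}
If the algorithm learns the answer, then it returns $(K_1,0)$ for yes and $(C_4,0)$ for no.

\section{Marked sets and frozen bags}\label{sec:marks}

The proof of Proposition~\ref{prop:marks} uses a Hall-type alternative for set families.
It plays the role that rainbow matchings play in~\cite{BBTW}; for us a fractional version is enough.

\begin{LEM}\label{lem:LP}
Let $W$ and $K$ be finite sets, and for $z\in K$ let $\cF_z$ be a family of subsets of $W$, each of size at most $5$.
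Say that $Y\subseteq W$ \emph{covers} $z$ if $Y$ meets every member of $\cF_z$.
In polynomial time, one can find a set $Y$ covering more than $\abs Y/10$ elements of $K$, or conclude that every $Y\subseteq W$ covers at most $\abs Y/2$ elements of $K$.
\end{LEM}
\begin{proof}
Minimize $\sum_{w\in W}y_w-2\sum_{z\in K}t_z$ over real variables in $[0,1]$, subject to $\sum_{w\in A}y_w\geq t_z$ for all $z\in K$ and $A\in\cF_z$.
If the minimum is non-negative, then the integral feasible points give the second outcome.

Otherwise, take an optimal solution.
For $\theta\in(0,1]$, the set $Y_\theta:=\{w:5y_w\geq\theta\}$ covers every element of $K_\theta:=\{z:t_z\geq\theta\}$.
The average of $\abs{Y_\theta}-10\abs{K_\theta}$ over $\theta$ is at most $5\sum y_w-10\sum t_z<0$.
Hence one of the polynomially many sets $Y_\theta$ gives the first outcome.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:marks}]
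Let $Z$ be the companion.
All sides are taken with respect to $v$.
We maintain a set $M$ and a family $\cC$ of disjoint, pairwise anti-complete cliques.
Initially $M:=Z$, and $\cC$ consists of the vertex sets of the complete components of $G\sm(Z\cup\{v\})$ that $v$ divides.
We keep the following invariant.
\begin{equation}\label{eq:inv}
\text{If $B$ is a bag of $F$ and $v$ divides $B\sm M$, then $B\sm M$ lies in a member of $\cC$.}
\end{equation}
Initially, $B\sm Z$ is a twin-set of some component of $G\sm(Z\cup\{v\})$.
If this component is incomplete, then $B\sm Z$ is a twin-set of $G\sm Z$ by Lemma~\ref{lem:trace}(a), and $v$ does not divide it.
So \eqref{eq:inv} holds at the start.

At any time, let $W$ be the union of the members of $\cC$, and let $R:=G[W\cup\{v\}]$.
For $C\in\cC$, let $\sigma(C)$ be the size of a smaller side of $C$, and let $\Lambda(C)$ be the set of vertices outside $R$ that have a neighbor in $C$ and none in $W\sm C$.
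Let $K$ be the set of vertices $z$ outside $R$ such that $G[V(R)\cup\{z\}]$ is not a $3$-leaf power.
Since $Z$ is a modulator, $K\subseteq Z$.

For $z\in K$, let $\cF_z$ consist of the sets $V(O)\cap W$ for the obstructions $O$ of $G[V(R)\cup\{z\}]$.
Each such $O$ contains $z$, and an induced path of $R$ has at most five vertices.
Thus the members of $\cF_z$ have size at most $5$ and can be listed in polynomial time.
We repeat the following two steps as long as one of them succeeds.
\begin{enumerate}[label=(\Alph*)]
\item If some $C\in\cC$ has $\sigma(C)\leq2\abs{\Lambda(C)}$, then add a smaller side of $C$ to $M$ and remove $C$ from~$\cC$.
\item Otherwise, apply Lemma~\ref{lem:LP}.
If it returns a set $Y$, then add $Y$ to $M$ and delete its vertices from the members of $\cC$.
\end{enumerate}
Both steps preserve \eqref{eq:inv}.

\begin{CLM}
The process ends in polynomial time with $\abs M\leq33\abs Z$.
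\end{CLM}
\begin{proof}
Step (A) removes a member of $\cC$.
In (B), at least one element of $K$ is covered, and the covered elements leave $K$ permanently because $W$ only shrinks.
This bounds the number of steps, and shows that the union $Y^*$ of all sets found in (B) has size at most $10\abs Z$.
In (A), we have $\Lambda(C)\subseteq Z\cup Y^*$, and afterwards the vertices of $\Lambda(C)$ have no neighbors in $W$.
Hence all applications of (A) together add at most $2\abs{Z\cup Y^*}\leq22\abs Z$ vertices to $M$.
\end{proof}

From now on, the notation refers to the end of the process.
If $\sum_{C\in\cC}\sigma(C)\leq k+1$, then we obtain $M_v$ by adding a smaller side of every member of $\cC$ to $M$, and we let $K_v:=\emptyset$.
By \eqref{eq:inv}, no bag is frozen, and we are done.
So assume that $\sum_{C\in\cC}\sigma(C)\geq k+2$, and let $M_v:=M$ and $K_v:=K$.

Since (A) does not apply, all sides of the members of $\cC$ are non-empty.
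Thus $R$ is connected and incomplete, and its bags are $\{v\}$ and these sides.
Lemma~\ref{lem:trace}(b) gives the following.
\begin{equation}\label{eq:pattern}
\text{If $z\notin V(R)\cup K$, then $N_G(z)\cap V(R)$ is $\emptyset$, $A$, or $N_R[A]$ for a bag $A$ of $R$.}
\end{equation}
In particular, every side of a member of $\cC$ is a twin-set in $G\sm K$.
With \eqref{eq:inv}, this proves (P1).

Let $X$ be as in (P2).
Call $C\in\cC$ \emph{broken} if $X$ contains a side of $C$.
Since $\abs X\leq k+1$, some member is unbroken.
Let
\[
X^*:=(X\sm W)\cup K\cup\bigcup_{C\text{ broken}}\Lambda(C).
\]

\begin{CLM}\label{clm:exchange}
$X^*$ is a modulator of $G$.
\end{CLM}
\begin{proof}
Let $W_0$ and $W_1$ be the unions of the unbroken and of the broken members, respectively, and let $G_0:=G\sm(X^*\cup W_1)$.
Every vertex of $X\cap V(G_0)=X\cap W_0$ has a twin in $G_0$ that is not in $X$.
Therefore $G_0$ is a $3$-leaf power.

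Let $P$ be the bag containing $v$ in a decomposition of $G_0$.
The graph $H:=G[W_0\cup\{v\}]$ is connected and incomplete.
By Lemma~\ref{lem:trace}, $P$ consists of $v$ and the vertices $z\in V(G_0)\sm V(H)$ with $N_G(z)\cap V(H)=N_H[v]$.

Each $z\in P\sm\{v\}$ is adjacent to $v$ and to exactly one side of each unbroken member.
The only possibility in \eqref{eq:pattern} is then $N_G(z)\cap V(R)=N_R[v]$.
So all vertices of $P$ have the same neighbors in $W_1$ as $v$, and $P$ is a bag of $G[P\cup W_1]$.

Conversely, suppose that $z\in V(G_0)\sm\{v\}$ has a neighbor in a broken member $C$.
Then $z\notin V(R)\cup K\cup\Lambda(C)$, so $z$ has a neighbor in another member of $\cC$ as well.
Again \eqref{eq:pattern} forces $N_G(z)\cap V(R)=N_R[v]$, and hence $z\in P$.
Now Lemma~\ref{lem:glue}(a), applied to $P$ and $W_1$ in $G\sm X^*$, proves the claim.
\end{proof}

As $X$ is a modulator avoiding $v$, the set $X\cap W$ covers every element of $K\sm X$.
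Since (B) has failed,
\begin{equation}\label{eq:half}
\abs{K\sm X}\leq\abs{X\cap W}/2.
\end{equation}
Since (A) does not apply, $\abs{\Lambda(C)}<\sigma(C)/2\leq\abs{X\cap C}/2$ for every broken $C$.
If $X\cap W\neq\emptyset$, then these inequalities give $\abs{X^*}<\abs X$, which is impossible by Claim~\ref{clm:exchange} and the minimality of $X$.
Thus $X\cap W=\emptyset$, and $K\subseteq X$ by \eqref{eq:half}.
With \eqref{eq:inv}, this proves (P2).
\end{proof}

\section{Safeness of the reduction rules}\label{sec:safe}

Throughout this section, $G'$ is the graph produced by the rule under discussion.

\subsection{(R1) is safe}

\begin{proof}[Proof of Safeness]
Let $W$ be the union of the branches in $\cD$, and write $P:=P(\cD)$ and $K:=K(\cD)$.
Let $\Gamma\in\{G,G'\}$ have a modulator $X$ of size at most $k$.
We find a common modulator of $G$ and $G'$ that is no larger.
If $P\subseteq X$, then $G\sm X=G'\sm X$.
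So assume that $P':=P\sm X$ is non-empty.

Consider $p\in P'$ and two or more branches of $\cD\sm\{D_0\}$ that are disjoint from $X$.
Together they induce a connected incomplete subgraph $H$ of $\Gamma\sm X$.
One bag of $H$ is $\{p\}$, and the closed neighborhood of any other bag meets only one branch.
By Lemma~\ref{lem:trace}(b), every vertex $z$ of $\Gamma\sm X$ outside $H$ with neighbors in two of these branches satisfies
\begin{equation}\label{eq:follow}
N_G(z)\cap V(H)=N_H[p].
\end{equation}
Consequently, for each $z\in K\sm X$, the set $X$ meets one of the four branches reserved for $z$.
Thus $X^*:=(X\sm W)\cup K$ has size at most $\abs X$.

Since $\abs\cD\geq k+3$, there are distinct $D_1,D_2\in\cD\sm\{D_0\}$ disjoint from $X$.
Applying \eqref{eq:follow} to these two branches and each $p\in P'$ shows that $P'$ is a clique.
In $G$, its vertices have the same neighbors in $W$ as $v$.
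Hence $P'$ is a bag of each of $G[P'\cup W]$, $G'[P'\cup W]$, and $\Gamma[P'\cup D_1\cup D_2]$.

Let $G_0:=G\sm(X^*\cup W)=G'\sm(X^*\cup W)$.
The subgraph of $\Gamma\sm X$ induced by $V(G_0)\cup D_1\cup D_2$ is a $3$-leaf power in which the neighborhood of $D_1\cup D_2$ is $P'$.
By Lemma~\ref{lem:glue}(b), $P'$ is a bag of $G_0$.
By Lemma~\ref{lem:glue}(a), both $G\sm X^*$ and $G'\sm X^*$ are $3$-leaf powers.
\end{proof}

\subsection{(R2) is safe}

\begin{proof}[Proof of Safeness]
Let $W$ be the replaced set, let $\mu$ be the size of the new bag, and let $X$ be a modulator of $G\sm W$.
It suffices to show that the least number of vertices of $W$ needed to extend $X$ to a modulator of $G$ equals the corresponding number for the new bag in $G'$.

We first find a decomposition $F_0$ of $G_0:=G\sm(W\cup X)$ in which $B_2\sm X$ and $B_{m-1}\sm X$ are bags whenever they are non-empty.
Start with the decomposition into maximal twin-sets.
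The set $B_2\sm X$ is a twin-set.
If its vertices have a further twin $y$, then $y$ lies in a bag $D$ adjacent to $B_2$ in $F$.
Both $B_2$ and $D$ are untouched, so they are twin-sets of $G$ and $N_G[B_2]\cap N_G[D]=B_2\cup D$.
Hence $(B_2\cup D)\sm X$ induces a complete component of $G_0$, and we split it into the bags $B_2\sm X$ and $D\sm X$.
This component is disjoint from $B_{m-1}$, which we treat in the same way.

For $Y\subseteq W$, add to $F_0$ the non-empty sets $B\sm Y$ for the bags $B\subseteq W$, with the edges inherited from $F$.
The result is a decomposition of $G\sm(X\cup Y)$, unless $G_0$ has a path from $B_2$ to $B_{m-1}$ and $Y$ contains none of $B_3,\ldots,B_{m-2}$.
In that case a shortest such path, together with one vertex of $B_i\sm Y$ for each $3\leq i\leq m-2$, induces a cycle of length at least $4$.
So the number in question is $\mu$ if $G_0$ has such a path, and $0$ otherwise.
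The same argument applies to $G'$, with the new bag in place of $B_3,\ldots,B_{m-2}$.
\end{proof}

\subsection{(R3) is safe}

The numbers $c_0$ and $c_1$ are easy to compute.
Root the subtrees forming $\Pi_B$ at $B$.
A set has state $0$ exactly when it contains all children of $B$.
It has state at most $1$ exactly when it has state $0$ or, for some child $D$ of $B$, it contains all other children of $B$ and all children of $D$.

\begin{proof}[Proof of Safeness]
In $J_0\cup J_1\cup J_2$, the least size of a set of state at most $i$ is $c_i$ for $i\in\{0,1\}$.
Let $\{\Gamma,\Gamma'\}=\{G,G'\}$, and let $\Pi$ and $\Pi'$ be the parts of $\Gamma$ and $\Gamma'$ exchanged by the rule.
Let $X$ be a modulator of $\Gamma$ of size at most $k$, and let $s$ be the state of $X\cap\Pi$.
There is a set $Y'\subseteq\Pi'$ of state $s'\leq s$ with $\abs{Y'}\leq\abs{X\cap\Pi}$.
We show that $X':=(X\sm\Pi)\cup Y'$ is a modulator of~$\Gamma'$.

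Components of $\Gamma'\sm X'$ contained in $\Pi'$ are $3$-leaf powers.
So we may assume that $B':=B\sm X$ is non-empty and $s'>0$.
Replacing $B$ with $B'$ does not change any state.
If $s=s'=1$, then in both graphs the part that remains attached to $B'$ is a non-empty twin-set with neighborhood $B'$, and the size of this twin-set does not matter.
If $s=2$, then $B'$ is a bag of $\Gamma\sm(X\cup\Pi)$ by Lemma~\ref{lem:glue}(b), so $\Gamma'\sm X'$ is a $3$-leaf power by Lemma~\ref{lem:glue}(a).
\end{proof}

\subsection{(R4) is safe}

\begin{proof}[Proof of Safeness]
Let $U:=B\sm\bigcup_{v\in S}M_v$ and let $x\in U$ be the deleted vertex.
Deleting a vertex preserves yes-instances.
Conversely, let $X$ be a modulator of $G'$ of size at most $k$.
If some $v\in S\sm X$ divides $U$, then $v$ freezes $B$.
By (P2), the modulator $X\cup\{x\}$ of $G$ is not minimum, so $G$ has a modulator of size at most $k$.
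Otherwise, $U\sm X$ is a twin-set of $G\sm X$ containing $x$ and another vertex, so $X$ is a modulator of $G$.
\end{proof}

\section{Cubic and quadratic kernels}\label{sec:kernels}

We first bound the output of \textsc{Reduce}.
We then replace it with a smaller graph under side conditions, and finally remove the side conditions.

\subsection{The number of bags}

\begin{PROP}\label{prop:reduced}
\textsc{Reduce} runs in polynomial time and returns an equivalent instance without increasing the parameter.
If it returns $(G,k)$ in Step~3, then $\abs S\leq7k$, each vertex of $S$ touches $O(k)$ bags, $F$ has $O(k^2)$ bags, and each bag has at most $k+1$ vertices outside $\bigcup_{v\in S}M_v$.
\end{PROP}

The following lemma justifies Step~1.

\begin{LEM}\label{lem:hall}
If $v\in S$ has at least $57k+3$ branches, then an application of {\rm(R1)} can be found in polynomial time.
\end{LEM}
\begin{proof}
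For each $z\in Z_v$, make two lists: the branches containing a neighbor of $z$, and the branches $D$ with $N_G(z)\cap D\neq N_G(v)\cap D$.
There are at most $28k$ lists.
Let $\cD$ initially contain all branches, and call a list \emph{alive} if it meets $\cD$.

Try to assign to each alive list two of its members in $\cD$, using no branch twice.
If this fails, then Hall's theorem and a matching algorithm give $j\geq1$ alive lists that together contain fewer than $2j$ members of $\cD$.
Remove those members from $\cD$, so that these lists are no longer alive, and try again.
When we succeed, at most $56k$ branches have been removed or assigned, so at least $k+3$ branches of $\cD$ are unassigned.
Both lists of every $z\in K(\cD)$ are alive, so we have a reservation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduced}]
Equivalence follows from Section~\ref{sec:safe}, since the components deleted in Step~2 are $3$-leaf powers.
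After Step~1, each $v\in S$ has at most $57k+2$ branches.
Hence $N_G(v)\sm Z_v$ is covered by at most $57k+3$ cliques of $G\sm S$.
A clique meets at most two bags, so $v$ touches at most $14k+2(57k+3)$ bags.
The later steps do not increase this number.

Let $t=O(k^2)$ be the number of touched bags in Step~2.
All nodes of degree at most $1$ in the core are touched.
So at most $t$ nodes have degree at least $3$ in the core, and its untouched nodes of degree $2$ form at most $2t$ paths.
After (R2), each of these paths has at most five nodes, so the core has at most $12t$ nodes.
After (R3), $F$ has at most $48t$ bags.
The last bound in the statement holds because (R4) does not apply.

Each repetition of Step~1 or Step~3 deletes an edge or a vertex.
There are at most $k$ restarts, and each run of Step~2 adds $O(k^3)$ vertices.
Thus the running time is polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
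By Propositions~\ref{prop:marks} and~\ref{prop:reduced}, an instance returned in Step~3 has at most $\abs S+\sum_{v\in S}\abs{M_v}+(k+1)\cdot O(k^2)=O(k^3)$ vertices.
\end{proof}

\subsection{A succinct instance}

Let $(G,k)$ be returned in Step~3, together with $S$, $F$, and the sets $M_v$ and $K_v$.
Fix a linear order of $V(G)$.
For $v\in S$, let $Q_v$ consist of the first vertex of each side of $B\sm M_v$, over all bags $B$ frozen by $v$.
Let $L_v:=M_v\cup Q_v$ and $L:=S\cup\bigcup_{v\in S}L_v$.
Since $v$ touches every bag that it freezes, $\abs{L_v}=O(k)$.

For every bag $B$ with $B\sm L\neq\emptyset$, let $r_B$ be the first vertex of $B\sm L$ and give it \emph{weight} $\abs{B\sm L}\leq k+1$.
The vertices of $L$ have weight $1$.
Let $V^*$ consist of $L$ and the vertices $r_B$, so that $\abs{V^*}=O(k^2)$.
Obtain $G^*$ from $G[V^*]$ by deleting all edges from $v$ to $B\sm L_v$ whenever $v$ freezes $B$.
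Then
\begin{equation}\label{eq:succinct}
\text{in $G^*$, no $v\in S$ divides $(B\cap V^*)\sm L_v$ for any bag $B$ of $F$.}
\end{equation}

A set $X\subseteq V^*$ is \emph{admissible} if its weight is at most $k$ and every $v\in S\sm X$ satisfies $K_v\subseteq X$ and $Q_v\cap X=\emptyset$.
Let
\[
D(X):=\bigcup\bigl\{(B\cap V^*)\sm L_v:\ v\in S\sm X\text{ freezes }B\bigr\}.
\]
The vertices of $D(X)$ will be deleted at no cost.

\begin{PROP}\label{prop:succinct}
$(G,k)$ is a yes-instance if and only if $X\cup D(X)$ is a modulator of $G^*$ for some admissible set $X$.
\end{PROP}
\begin{proof}
For every $X\subseteq V^*$, each edge deleted in the definition of $G^*$ has an end in $X\cup D(X)$.
Thus $H_X:=G^*\sm(X\cup D(X))$ is an induced subgraph of $G$.

Suppose that a minimum modulator $X_0$ of $G$ has size at most $k$, and let $X:=X_0\cap V^*$.
Then $H_X$ is a $3$-leaf power, and the conditions on $K_v$ and $Q_v$ follow from (P2).
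If $r_B\in X$, then by (P2) no vertex of $S\sm X$ freezes $B$.
So $B\sm L$ is a twin-set in $G\sm(X\cap S)$, and the minimality of $X_0$ gives $B\sm L\subseteq X_0$.
Hence $X$ has weight at most $\abs{X_0}$ and is admissible.

Conversely, suppose that $X$ is admissible and $H_X$ is a $3$-leaf power.
Obtain $X^+$ from $X$ by adding $B\sm L$ whenever $r_B\in X$.
Then $\abs{X^+}\leq k$.
We claim that every vertex $x$ of $G\sm X^+$ outside $H_X$ has an earlier twin in $G\sm X^+$.
Such a vertex lies in a bag $B$ of $F$.

Suppose first that some $v\in S\sm X$ freezes $B$ and $x\notin L_v$.
The first vertex of the side of $B\sm M_v$ containing $x$ belongs to $Q_v$, so it differs from $x$ and is not in $X^+$.
It is the required twin, by (P1) and $K_v\subseteq X$.
If there is no such $v$, then $x\notin D(X)$, and therefore $x\notin V^*$.
Then $x\in B\sm L$, and no vertex of $S\sm X$ freezes $B$.
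Since $x\notin X^+$, we have $r_B\notin X^+$, and $r_B$ is the required twin.

So $H_X$ contains the first vertex of every maximal twin-set of $G\sm X^+$.
Therefore $G\sm X^+$ arises from $H_X$ by adding twins, and is a $3$-leaf power.
\end{proof}

\begin{LEM}\label{lem:side}
One can construct in polynomial time a circuit of size $O(k^2)$ that, given the characteristic vectors of $X,Y\subseteq V^*$, accepts exactly when $X$ is admissible and $Y=X\cup D(X)$.
\end{LEM}
\begin{proof}
The conditions on $K_v$ and $Q_v$ are $O(k^2)$ implications.
For each $j\leq k+1$, count the vertices of weight $j$ in $X$; this takes size $O(k^2)$ in total.
The weight of $X$ is then found and compared with $k$ in size $O(k\log^2k)$.

For a bag $B$, let $f_B$ be the number of vertices $v\in S\sm X$ that freeze $B$.
For $x\in B\cap V^*$, let $g_x$ be the number of these $v$ with $x\in L_v$.
Then $x\in D(X)$ if and only if $g_x\neq f_B$.
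All these numbers are sums of bits, with $O(k^2)$ summands altogether.
For each $B$ and each position $i$, compute the disjunction of the binary digits of $f_B$ above position $i$, using one gate per digit.
If $x$ belongs to $m_x$ of the sets $L_v$, then $g_x\leq m_x$, so $g_x$ can now be compared with $f_B$ in size $O(m_x+1)$.
Finally, $\sum_x(m_x+1)=O(k^2)$.
\end{proof}

\subsection{Recognition by a small circuit}

The graph $G^*$ may have many edges.
To avoid them in Theorem~\ref{thm:size}, we let a circuit check the modulator as well.

\begin{PROP}\label{prop:recognize}
One can construct in polynomial time a circuit of size $O(k^2\log^2k)$, whose inputs are the characteristic vector of $Y\subseteq V^*$ and some auxiliary bits, such that $Y$ is a modulator of $G^*$ if and only if the circuit accepts for some choice of the auxiliary bits.
\end{PROP}

We use a local certificate for decompositions, in the style of proof labeling schemes~\cite{KKP}.

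\begin{LEM}\label{lem:labels}
A graph $H$ with $V(H)\subseteq\{1,\ldots,n\}$ is a $3$-leaf power if and only if there are labels $c,s,d,c',s'\colon V(H)\to\{0,\ldots,n\}$ such that the following hold for every vertex $x$.
Here $A(x)$ and $A'(x)$ are the sets of $y\in N_H[x]$ with $d(y)\equiv d(x)$ and $d(y)\equiv d(x)-1\pmod3$, respectively.
\begin{enumerate}[label=\rm(L\arabic*)]
\item $\abs{A(x)}=s(x)$, every $y\in A(x)$ has the same five labels as $x$, and some $y\in A(x)$ has $c(y)=y$.
\item $\abs{A'(x)}=s'(x)$, and every $y\in A'(x)$ has $(c(y),s(y),d(y))=(c'(x),s'(x),d(x)-1)$.
\end{enumerate}
\end{LEM}
\begin{proof}
Given a decomposition, root each of its trees.
Let $c(x)$, $s(x)$, and $d(x)$ be the least vertex, the size, and the depth of the bag containing $x$.
Let $c'(x)$ and $s'(x)$ be the least vertex and the size of the parent bag, or $0$ if there is none.
These labels satisfy (L1) and (L2).

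Conversely, given labels, let $B_u:=\{x:c(x)=u\}$.
If $x\in B_u$, then (L1) gives $u\in A(x)\subseteq B_u$, and hence $x\in A(u)$.
So a non-empty $B_u$ equals $A(u)$, and its $s(u)$ vertices have the same labels.
Comparing sizes, we get $A(x)=B_u$ for all $x\in B_u$.
Thus $B_u$ is a clique.

By (L2), either $A'(x)$ is empty for all $x\in B_u$, or $A'(x)=B_{c'(u)}$ for all $x\in B_u$.
In the latter case, call $B_{c'(u)}$ the parent of $B_u$.
Since $d$ decreases from a set to its parent, this defines a forest.
Every edge $xy$ satisfies $y\in A(x)$, $y\in A'(x)$, or $x\in A'(y)$, so the forest is a decomposition.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:recognize}]
Let $T$ be the adjacency matrix of $G^*$ plus the identity matrix.
Partition $V^*$ into the singletons of $S$ and the sets $B\cap V^*$.
By \eqref{eq:succinct} and Proposition~\ref{prop:reduced}, we can write $T=T_1+T_2$, where $T_1$ is a $0$--$1$ matrix that is constant on the blocks of this partition and has $O(k^2)$ non-zero blocks, and $T_2$ has $O(k^2)$ non-zero entries, all equal to $\pm1$.
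Indeed, $T_2$ is needed only between each $v\in S$ and $L_v$.
By first summing over each part, we can multiply $T$ by a $0$--$1$ vector using $O(k^2)$ additions and subtractions, that is, in size $O(k^2\log k)$.

Number the vertices of $G^*$.
The auxiliary bits give five labels of $O(\log k)$ bits to each vertex.
For each vertex $y$, compute $d(y)\bmod3$, and append two further bits to its labels: the constant $1$ and the truth value of $c(y)=y$.
For a residue $r$ and a bit position, one multiplication by $T$ counts, for every $x$ at once, the vertices $y\in N_{G^*}[x]\sm Y$ with $d(y)\equiv r$ that have this bit set.
So $O(\log k)$ multiplications give all these counts.

Conditions (L1) and (L2) for a vertex $x$ of $G^*\sm Y$ amount to $O(\log k)$ comparisons.
For instance, all vertices of $A(x)$ have a prescribed bit exactly when the corresponding count is $0$ or $\abs{A(x)}$, according to that bit.
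The total size is $O(k^2\log^2k)$, and correctness follows from Lemma~\ref{lem:labels}.
\end{proof}

\subsection{Proofs of the main theorems}

It remains to turn circuits into graphs.
We use a pendant gadget of the kind used by Lewis and Yannakakis~\cite{LY}.

\begin{LEM}\label{lem:gadget}
Let $H$ and $Q$ be graphs such that $V(H)$ is a possibly empty independent set of $Q$.
Obtain $\Gamma$ from $H\cup Q$ by adding, for each $h\in V(Q)\sm V(H)$, new vertices $a_h,b_h,c_h$ and edges $ha_h,hb_h,a_hb_h,b_hc_h$.
Then $\Gamma$ has a modulator of size at most $\ell$ if and only if $Q$ has a vertex cover $C$ of size at most $\ell$ such that $C\cap V(H)$ is a modulator of $H$.
\end{LEM}
\begin{proof}
Each gadget $\Gamma[\{h,a_h,b_h,c_h\}]$ is a $3$-leaf power, with bags $\{h,a_h\}$, $\{b_h\}$, and $\{c_h\}$.
Given $C$, the graph $\Gamma\sm C$ is a disjoint union of $H\sm(C\cap V(H))$ and induced subgraphs of gadgets, so $C$ is a modulator.

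Conversely, given a modulator of $\Gamma$, obtain $C$ by replacing each of its vertices $a_h$, $b_h$, or $c_h$ with $h$.
Then $C\cap V(H)$ is a modulator of $H=\Gamma[V(H)]$.
Every edge of $Q$ has the form $hx$ with $h\notin V(H)$, and $\{x,h,a_h,b_h,c_h\}$ induces a bull.
Hence $C$ is a vertex cover of $Q$.
\end{proof}

\begin{LEM}\label{lem:circuit}
Let $H$ be a graph, possibly without vertices, and let $\Phi$ be a circuit of size $s$ with a distinct designated input for each vertex of $H$.
One can construct in polynomial time an instance $(\Gamma,\ell)$ with $O(s)$ vertices, $\abs{E(H)}+O(s)$ edges, and $\ell=O(s)$, which is a yes-instance if and only if $\Phi$ accepts an assignment whose true designated inputs form a modulator of $H$.
\end{LEM}
\begin{proof}
Using a variable for each input and gate, express acceptance by a CNF formula with $p=O(s)$ variables and $q=O(s)$ clauses, each having three literals, with repetitions allowed.
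Apply the standard reduction to \VC.
Its graph $Q$ has an edge joining the two literals of each variable, and a triangle for each clause whose vertices are joined to the three respective literals.
A vertex cover of size at most $\ell:=p+2q$ contains exactly one literal of each variable, and the assignments arising in this way are exactly the satisfying ones.
Identify each vertex of $H$ with the positive literal of its input.
These literals are independent in $Q$, so Lemma~\ref{lem:gadget} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run \textsc{Reduce}; we may assume that it returns in Step~3.
Apply Lemma~\ref{lem:circuit} to $G^*$ and the circuit of Lemma~\ref{lem:side}, designating the inputs that describe $Y$.
By Proposition~\ref{prop:succinct}, the resulting instance is equivalent to the input.
It has $O(k^2)$ vertices and parameter $O(k^2)$.

By \eqref{eq:succinct}, the graph $G^*$ is determined by the forest $F$, the sets $B\cap V^*$, the graph $G[S]$, and the following data for each $v\in S$: the set $L_v$, the neighbors of $v$ in $L_v$, and the $O(k)$ bags in which $v$ has a neighbor in $G^*$ outside $L_v$.
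The output has only $O(k^2)$ edges outside $G^*$.
So it is described by $O(k^2)$ integers of $O(\log k)$ bits each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
After running \textsc{Reduce}, take the conjunction of the circuits of Lemma~\ref{lem:side} and Proposition~\ref{prop:recognize}, with the inputs for $Y$ shared.
It has size $O(k^2\log^2k)$, and by Proposition~\ref{prop:succinct} it is satisfiable exactly for yes-instances.
Lemma~\ref{lem:circuit} with $V(H)=\emptyset$ gives the kernel.

For the lower bound, let $(Q,\ell)$ be an instance of \VC\ on $n$ vertices, where we may assume that $\ell\leq n$.
Lemma~\ref{lem:gadget} with $V(H)=\emptyset$ gives an equivalent instance of \LPD\ with parameter $\ell$.
A kernel with $O(k^{2-\varepsilon})$ bits, where $0<\varepsilon<2$, would compress it to $O(n^{2-\varepsilon})$ bits.
By Theorem~\ref{thm:DvM}, this implies $\mathsf{coNP}\subseteq\mathsf{NP/poly}$.
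\end{proof}

\section{Conclusions}\label{sec:conclu}

We have shown that \LPD\ has a kernel with $O(k^2)$ vertices and that, unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$, the optimal exponent of its kernel size is $2$.

Two questions remain.
First, is there a kernel with $O(k^2)$ vertices that does not increase the parameter?
The only cubic term in Theorem~\ref{thm:cubic} comes from $O(k^2)$ bags with up to $k+1$ unmarked vertices each, which act as weights.
Second, the lower bound concerns bits, so it does not exclude a dense kernel with $O(k^{2-\varepsilon})$ vertices.
We do not know of such a kernel even for \FVS.

\begin{thebibliography}{99}

\bibitem{AEKO} J.~Ahn, E.~Eiben, O.~Kwon, and S.~Oum.
A polynomial kernel for $3$-leaf power deletion.
\emph{Algorithmica} 85, 2023. arXiv:1911.04249.

\bibitem{BBTW} S.~Bessy, M.~Bougeret, D.~M. Thilikos, and S.~Wiederrecht.
Kernelization for graph packing problems via rainbow matching.
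In \emph{Proceedings of SODA}, 2023.

\bibitem{BPP} S.~Bessy, C.~Paul, and A.~Perez.
Polynomial kernels for $3$-leaf power graph modification problems.
\emph{Discrete Appl. Math.} 158, 2010.

\bibitem{BL} A.~Brandst\"adt and V.~B. Le.
Structure and linear time recognition of $3$-leaf powers.
\emph{Inform. Process. Lett.} 98:133--138, 2006.

\bibitem{DvM} H.~Dell and D.~van Melkebeek.
Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses.
\emph{J. ACM} 61, 2014.

\bibitem{DGHN} M.~Dom, J.~Guo, F.~H\"uffner, and R.~Niedermeier.
Error compensation in leaf power problems.
\emph{Algorithmica} 44, 2006.

\bibitem{Iwata} Y.~Iwata.
Linear-time kernelization for feedback vertex set.
In \emph{Proceedings of ICALP}, 2017.

\bibitem{KKP} A.~Korman, S.~Kutten, and D.~Peleg.
Proof labeling schemes.
\emph{Distrib. Comput.} 22, 2010.

\bibitem{LY} J.~M. Lewis and M.~Yannakakis.
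The node-deletion problem for hereditary properties is NP-complete.
\emph{J. Comput. System Sci.} 20, 1980.

\bibitem{NRT} N.~Nishimura, P.~Ragde, and D.~M. Thilikos.
On graph powers for leaf-labeled trees.
\emph{J. Algorithms} 42:69--108, 2002.

\bibitem{SX} Z.~Sheng and M.~Xiao.
A near-linear element-kernel for $d$-Hitting Set.
arXiv:2609.06512, 2026.

\bibitem{Thomasse} S.~Thomass\'e.
A $4k^2$ kernel for feedback vertex set.
\emph{ACM Trans. Algorithms} 6, 2010.

\bibitem{Tsur} D.~Tsur.
Smaller kernels for $3$-leaf power modifications problems.
The bound is quoted here from~\cite{TsurP}.

\bibitem{TsurP} D.~Tsur.
A smaller kernel for Ptolemaic Vertex Deletion.
arXiv:2611.01062, 2026.

\end{thebibliography}
\end{document}
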